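\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title[Local convergence for the hardcore model]{A Short Proof of Local Convergence for the Hardcore Model on the $d$-regular Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatnagar, Sly and Tetali proved that the hardcore measure on the random $d$-regular graph converges in probability locally to the free Gibbs measure on the tree, for large $d$ and densities up to $(2\ln d-(3+o(1))\ln\ln d)/d$. We give a short, self-contained proof, which covers a slightly larger range. The overlap of two samples is controlled by the sub-Gaussian constant of one Bernoulli variable, so there is no variational problem to solve. A single edge switching then recovers the law of every finite neighborhood from the overlap.
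\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local behavior of the hardcore model on random regular graphs. The main theorem of Bhatnagar, Sly and Tetali~\cite{BST} says that near almost every vertex the model looks like a Markov chain on the regular tree, even at densities close to that of the largest independent set. We show that this follows from two short arguments, neither of which examines the local statistics of a planted model or the moments of a punctured graph.

Let $G=(V,E)$ be a finite graph and let $I(G)$ be its family of independent sets. We identify $\sigma\in\{0,1\}^V$ with its set of \emph{occupied} vertices, call the other vertices \emph{vacant}, and write $\sigma(A)$ for the restriction of $\sigma$ to $A$. The \emph{hardcore measure} with fugacity $\lambda>0$ is
\[
\mu_G(\sigma)=\frac{\lambda^{|\sigma|}}{Z(G)}\,\one\{\sigma\in I(G)\},
\qquad Z(G)=\sum_{\sigma\in I(G)}\lambda^{|\sigma|}.
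\]
Fix $d\ge3$. We parametrize $\lambda$ by the \emph{density} $\alpha\in(0,\frac12)$ through the increasing bijection
\begin{equation}\label{e:lambda}
\lambda=\frac{\alpha}{1-\alpha}\,q^{-d},\qquad q=\frac{1-2\alpha}{1-\alpha}.
\end{equation}
The \emph{free measure} $\P_{T_d}$ on the $d$-regular tree $T_d$ is the following Markov chain. The root $\rho$ is occupied with probability $\alpha$. Children of an occupied vertex are vacant, and children of a vacant vertex are independently vacant with probability $q$.

Let $G_n$ be a uniformly random $d$-regular graph on $n$ vertices, with $dn$ even. Theorem~1 of~\cite{BST} asserts local convergence to $\P_{T_d}$ for large $d$ and $\lambda<\lambda_c$, where $\lambda_c$ corresponds to the density $\alpha_c=(2\ln d-(3+o(1))\ln\ln d)/d$. The next theorem contains that statement. The mode of convergence is recalled in Section~\ref{s:lwc}.

\begin{maintheorem}\label{t:main}
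Let $d\ge3$ and suppose that
\begin{equation}\label{e:cond}
d\alpha(1-2\alpha)<2(1-\alpha)^3\ln\frac{1-\alpha}{\alpha}.
\end{equation}
Then the hardcore measure on $G_n$ converges in probability locally to $\P_{T_d}$. For large $d$, condition \eqref{e:cond} holds whenever $\alpha\le(2\ln d-2\ln\ln d-2)/d$, and in particular whenever $\lambda<\lambda_c$.
\end{maintheorem}

As in \cite[Theorem~3]{BST}, a statement about reconstruction follows. Write $B_u(L)$ for the subgraph induced by the vertices within distance $L$ of $u$, and $\partial B_u(L)$ for the vertices at distance exactly $L$. On the tree, $\sigma(L)$ denotes the spins at depth $L$.

\begin{maintheorem}\label{t:recon}
Assume \eqref{e:cond} and let $u$ be a uniformly random vertex of $G_n$. For every $L\ge1$,
\[
\lim_{n\to\infty}\E\,\big|\mu_{G_n}\big(\sigma_u=1\mid\sigma(\partial B_u(L))\big)-\alpha\big|
=\E_{T_d}\big|\P_{T_d}\big(\sigma_\rho=1\mid\sigma(L)\big)-\alpha\big|.
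\]
Thus non-reconstruction, which is the vanishing of these quantities as $L\to\infty$, holds on the random graph exactly when it holds on the tree.
\end{maintheorem}

The estimate of the tree reconstruction threshold in \cite[Theorem~2]{BST} is a separate result, which we neither use nor reprove.

\subsection{Related work}
The proof in~\cite{BST} deletes the neighborhoods of $n^{3/5}$ vertices and estimates two moments of the remaining partition function under every boundary condition. It rests on maximizing a function of three variables, range by range and with the help of computer algebra.

Later papers suggest a more conceptual route. Building on Gerschenfeld and Montanari~\cite{GM}, Coja-Oghlan, Efthymiou and Jaafari~\cite{CEJ} prove local convergence for colorings of Erd\H{o}s--R\'enyi graphs by studying a planted pair of configurations. Shriver~\cite{Shr} obtains local limits on random regular graphs from a second moment criterion for sofic entropy; see also~\cite{BBS}. For the hardcore model this route requires large deviation bounds for the neighborhood statistics of pairs of configurations. It also requires solving the variational problem for pairs of independent sets, which Gerencs\'er and Harangi~\cite{GH} analyze very precisely at fixed density. Our proof needs neither step.

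The principle that independence of distant spins governs local structure comes from the cavity method. Coja-Oghlan and Perkins~\cite{CP} derive the Belief Propagation equations from it. They use a regularity lemma and, for regular graphs, assume the independence in a percolated model. The preprint~\cite{PS} passes from overlap concentration to the local limit for models with uniform marginals on Erd\H{o}s--R\'enyi graphs, using invariance under relabeling. These are the closest precedents for Section~\ref{s:local}. Our argument stays within the regular graph and works with vacancy probabilities, for which one switching gives an identity in law. Resampling a neighborhood by switchings is familiar from spectral theory~\cite{BKY}.

The tools of Section~\ref{s:moments} are known individually. Achlioptas and Moore~\cite{AM} bound the second moment on a regular graph by the corresponding function for independent edges. Perry, Wein, Bandeira and Moitra~\cite{PWBM} control second moments of spiked matrix models by a truncation and a sub-Gaussian constant. The constant we use is that of Kearns and Saul~\cite{KS}. Boosting a weak second moment bound by Azuma's inequality goes back to Frieze~\cite{Fri}, and is also done in~\cite{BST}.

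Chen, Wang and Zhang~\cite{CWZ} recently located the end of the replica symmetric phase at density $(2\ln d-2\ln\ln d+2-2\ln2+o(1))/d$. Condition \eqref{e:cond} stops $(2+o(1))/d$ short of this value, and we do not claim that it is sharp.

\subsection{Local weak convergence}\label{s:lwc}
We use the strongest of the notions considered in \cite{BST,MMS}. Let $T_d(L)$ be the ball of radius $L$ about $\rho$. If $B_u(L)$ is isomorphic to $T_d(L)$ as a rooted graph, let $\Delta_L(G,u)$ be the total variation distance between the marginals of $\mu_G$ and $\P_{T_d}$ on these balls. By the symmetry of $\P_{T_d}$, the choice of isomorphism does not matter. Otherwise put $\Delta_L(G,u)=1$.

\begin{definition}
The measures $\mu_{G_n}$ \emph{converge in probability locally} to $\P_{T_d}$ if, for all $L$ and $\varepsilon>0$, the fraction of vertices $u$ with $\Delta_L(G_n,u)>\varepsilon$ tends to $0$ in probability.
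\end{definition}

Equivalently, $\E\Delta_L(G_n,u)\to0$ for every $L$ when $u$ is uniform.

\subsection{Outline of the proof}
Define the \emph{overlap} of two configurations by
\[
R=R(\sigma,\tau)=\frac1n\sum_{v\in V}(\sigma_v-\alpha)(\tau_v-\alpha).
\]
In Section~\ref{s:moments} we show that $R$ is small for two independent samples from $\mu_G$. We write $\mu_G$ as a reweighting of independent Bernoulli$(\alpha)$ spins. The expected weight of a pair is at most a polynomial times $e^{\beta nR^2}$ for an explicit $\beta$. Condition \eqref{e:cond} says that the sub-Gaussian tail of $R$ outweighs this factor.

In Section~\ref{s:local} we deduce the local law. It suffices to compute the probability that a subtree is vacant, and we do so one vertex at a time. Suppose that a set $A$ is vacant and that $ab$ is a random edge with $a$ vacant. Since the overlap is small, $b$ is then vacant with probability about $q$. Switching $ab$ with an edge that leaves $A$ changes neither the law of $G$ nor the graph $G-(A\cup\{a\})$. So a neighbor of $A$ is also vacant with probability about $q$, as it is on the tree.

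Section~\ref{s:tech} proves two standard inequalities that are used in Section~\ref{s:moments}.

\section{Partition function and overlap on the random $d$-regular graph}\label{s:moments}

\subsection{Configuration model}
Attach $d$ half-edges to each vertex of $V=\{1,\dots,n\}$ and pair them uniformly at random. This gives a multigraph $G$ with $m=dn/2$ edges, in which a vertex with a loop is never occupied. The probability that $G$ is simple is bounded away from $0$, and on that event $G$ is distributed as $G_n$~\cite{Bol}. It is therefore enough to prove Theorem~\ref{t:main} for $G$.

\medskip\noindent{\bf Notation:} We write $\P$ and $\E$ for the randomness of the graph and of auxiliary variables. Brackets $\langle\cdot\rangle$ denote the average over independent samples $\sigma,\tau$ from $\mu_G$, with $G$ fixed. The positive constants $c,C$ do not depend on $n$ and may change from line to line.
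\medskip

For $A\subset V$ let $z(A)$ be the probability under $\mu_G$ that all of $A$ is vacant. Splitting an independent set into its parts inside and outside $A$ gives
\begin{equation}\label{e:z}
(1+\lambda)^{-|A|}\le z(A)=\frac{Z(G-A)}{Z(G)}\le1.
\end{equation}
For half-edges $h,h'$, the \emph{switching} $G^{h,h'}$ is the pairing in which $h$ and $h'$ exchange partners. If they are equal or paired with each other, nothing changes. Switching is an involution, and
\begin{equation}\label{e:switch}
G^{h,h'}-A=G-A\quad\text{whenever $A$ contains the vertices of $h$ and $h'$.}
\end{equation}
By \eqref{e:z} and \eqref{e:switch}, a switching changes $\ln Z(G)$ by at most $2\ln(1+\lambda)$. So the following lemma, proved in Section~\ref{s:tech}, applies to $\ln Z(G)$.

\begin{lemma}[{\cite[Theorem 2.19]{Wor}}]\label{l:azuma}
If every switching changes $F(G)$ by at most $b$, then $\P(|F-\E F|\ge t)\le2\exp(-t^2/(dnb^2))$ for all $t>0$.
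\end{lemma}

The next lemma lets us treat the edges as independent.

\begin{lemma}\label{l:indep}
Let $x\colon V\to\Omega$ with $|\Omega|\le4$, and let $K\colon\Omega^2\to[0,\infty)$ be symmetric. Then
\[
\E\prod_{uv\in E}K(x_u,x_v)\le(dn+1)^4\Big(\frac1{n^2}\sum_{u,v\in V}K(x_u,x_v)\Big)^m.
\]
\end{lemma}

\begin{proof}
Generate $G$ by listing the half-edges in random order and pairing consecutive ones. Give each half-edge the label $x_v$ of its vertex, and let $N_s$ be the number with label $s$. The list of labels is distributed as an i.i.d.\ sequence $X_1,\dots,X_{dn}$ conditioned on the event $\mathcal C$ that each $s$ occurs $N_s$ times. Hence, for any law of $X_1$ with $\P(\mathcal C)>0$,
\begin{equation}\label{e:iid}
\E\prod_{uv\in E}K(x_u,x_v)=\frac1{\P(\mathcal C)}\,\E\Big[\one_{\mathcal C}\prod_{i=1}^mK(X_{2i-1},X_{2i})\Big].
\end{equation}
Choose $\P(X_1=s)=N_s/(dn)$. The inequality $N!/j!\le N^{N-j}$ shows that $(N_s)$ is then a most likely vector of counts. There are at most $(dn+1)^4$ such vectors, so $\P(\mathcal C)\ge(dn+1)^{-4}$. Now drop the indicator and use independence.
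\end{proof}

\subsection{The first moment}
Let $\pi$ be the law of independent Bernoulli$(\alpha)$ spins on $V$, and set
\[
\psi(s,t)=1-\frac{(s-\alpha)(t-\alpha)}{(1-\alpha)^2},\qquad
w(\sigma)=\prod_{uv\in E}\psi(\sigma_u,\sigma_v).
\]
Thus $\psi(1,1)=0$, $\psi(0,1)=1/(1-\alpha)$ and $\psi(0,0)=q/(1-\alpha)$. An independent set $\sigma$ meets exactly $d|\sigma|$ edges, so \eqref{e:lambda} gives
\[
\pi(\sigma)w(\sigma)=(1-\alpha)^n\psi(0,0)^m\,\lambda^{|\sigma|}\,\one\{\sigma\in I(G)\}.
\]
For a set $\mathcal A$ of configurations put $Y(\mathcal A)=\sum_{\sigma\in\mathcal A}\pi(\sigma)w(\sigma)$, and let $Y=Y(\{0,1\}^V)$. Then $Y$ is a deterministic multiple of $Z(G)$, and $\mu_G=\pi w/Y$. For a constant $\delta>0$, chosen below, let
\[
\mathcal S=\{\sigma:|\sigma|\le(\alpha+\delta)n\}.
\]

\begin{lemma}\label{l:first}
For large $n$ we have $\E Y(\mathcal S^c)\le Cn^4e^{-2\delta^2n}$ and $\E Y(\mathcal S)\ge c/n$.
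\end{lemma}

\begin{proof}
Let $M(\sigma)=(|\sigma|/n-\alpha)/(1-\alpha)$. The average of $\psi(\sigma_u,\sigma_v)$ over all $u,v\in V$ is $1-M(\sigma)^2\le1$. Lemma~\ref{l:indep} gives $\E w(\sigma)\le Cn^4$, and Hoeffding's inequality gives $\pi(\mathcal S^c)\le e^{-2\delta^2n}$. This proves the first bound.

For the second, let $|\sigma|=k=\lfloor\alpha n\rfloor$ and use \eqref{e:iid} with $K=\psi$ and Bernoulli$(\alpha)$ variables $X_i$. Weighted by $\psi$, the pair $(X_{2i-1},X_{2i})$ takes the values $00,01,10,11$ with probabilities $1-2\alpha,\alpha,\alpha,0$. The expectation on the right of \eqref{e:iid} is therefore $\P(\Bin(m,2\alpha)=dk)$. As $\P(\mathcal C)\le1$,
\[
\E Y(\mathcal S)\ge\P(\Bin(n,\alpha)=k)\,\P(\Bin(m,2\alpha)=dk).
\]
Both binomials are evaluated within $d$ of their means, so each factor is at least $c/\sqrt n$.
\end{proof}

\subsection{The second moment}
Put
\[
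\beta=\frac d{2(1-\alpha)^4},\qquad\kappa=\frac{1-2\alpha}{2\ln((1-\alpha)/\alpha)}.
\]
The following inequality is also proved in Section~\ref{s:tech}.

\begin{lemma}[Kearns--Saul \cite{KS,BK}]\label{l:ks}
If $X$ is Bernoulli$(\alpha)$, then $\E e^{t(X-\alpha)}\le e^{\kappa t^2/2}$ for all real $t$.
\end{lemma}

Condition \eqref{e:cond} is precisely $2\beta\kappa\alpha(1-\alpha)<1$. Assuming it, we fix $\delta>0$ so small that
\[
\theta:=2(\beta+\delta)\kappa\big(\alpha(1-\alpha)+\delta\big)<1.
\]

\begin{lemma}\label{l:second}
Assume \eqref{e:cond} and let
\[
W=\sum_{\sigma\in\{0,1\}^V}\sum_{\tau\in\mathcal S}\pi(\sigma)w(\sigma)\,\pi(\tau)w(\tau)\,e^{\delta nR(\sigma,\tau)^2}.
\]
Then $\E W\le Cn^4$.
\end{lemma}

\begin{proof}
Expanding the product gives
\[
\frac1{n^2}\sum_{u,v\in V}\psi(\sigma_u,\sigma_v)\psi(\tau_u,\tau_v)
=1-M(\sigma)^2-M(\tau)^2+\frac{R^2}{(1-\alpha)^4}\le\exp\Big(\frac{R^2}{(1-\alpha)^4}\Big).
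\]
Lemma~\ref{l:indep} with $x_v=(\sigma_v,\tau_v)$ now yields $\E[w(\sigma)w(\tau)]\le Cn^4e^{\beta nR^2}$.

Fix $\tau\in\mathcal S$. Then $R(\tau,\tau)=\alpha^2+(1-2\alpha)|\tau|/n\le\alpha(1-\alpha)+\delta$. Let $g$ be a standard Gaussian and $b=\beta+\delta$. By the identity $e^{y^2/2}=\E e^{gy}$ and Lemma~\ref{l:ks}, applied to each $\sigma_v$,
\begin{align*}
\sum_\sigma\pi(\sigma)e^{bnR(\sigma,\tau)^2}
&=\E\sum_\sigma\pi(\sigma)\exp\Big(g\sqrt{2b/n}\sum_{v\in V}(\tau_v-\alpha)(\sigma_v-\alpha)\Big)\\
&\le\E e^{b\kappa R(\tau,\tau)g^2}\le\E e^{\theta g^2/2}=(1-\theta)^{-1/2}.
\end{align*}
Multiply by $\pi(\tau)$ and sum over $\tau\in\mathcal S$.
\end{proof}

\begin{proposition}\label{p:overlap}
If \eqref{e:cond} holds, then $\E\langle|R|\rangle\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Since $Y\ge Y(\mathcal S)$ and $Y(\mathcal S)^2\le W$, Lemmas~\ref{l:first} and~\ref{l:second} and the Paley--Zygmund inequality give $\P(Y\ge c/n)\ge cn^{-6}$. By Lemma~\ref{l:azuma},
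\[
\P\big(|\ln Y-\E\ln Y|\ge n^{2/3}\big)\le2e^{-cn^{1/3}}=o(n^{-6}).
\]
Together these force $\E\ln Y\ge-2n^{2/3}$ for large $n$, and hence $Y\ge e^{-3n^{2/3}}$ with probability tending to $1$. On that event, for any $\varepsilon>0$, we split according to whether $\tau\in\mathcal S$ and obtain
\[
\langle\one\{|R|>\varepsilon\}\rangle\le\frac{Y(\mathcal S^c)}Y+\frac{e^{-\delta\varepsilon^2n}W}{Y^2}
\le e^{6n^{2/3}}\big(Y(\mathcal S^c)+e^{-\delta\varepsilon^2n}W\big).
\]
By the same two lemmas, the right side has expectation tending to $0$. As $|R|\le1$, the proposition follows.
\end{proof}

\begin{remark}
The restriction to $\mathcal S$ cannot be dropped. For every $\alpha$, the proof of Lemma~\ref{l:first} shows that $c/n\le\E Y\le Cn^4$, so $n^{-1}\ln\E Z\to-\ln(1-\alpha)-\frac d2\ln\psi(0,0)$. For $\lambda=d^{s-1}$ with $s>1$ fixed and $d$ large, this limit is $(s^2+o(1))\ln^2d/(2d)$. Since $Z_\lambda^2\ge Z_{\lambda^2}$, the ratio $\E Z^2/(\E Z)^2$ is exponentially large when $(2s-1)^2>2s^2$, for instance when $s=1.8$. The polynomial bound on this ratio in Proposition~3.4 of the 2014 arXiv version of~\cite{BST} therefore needs a similar restriction near $\lambda_c$.
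\end{remark}

\section{Local weak convergence to the free measure on the tree}\label{s:local}

The only input from Section~\ref{s:moments}, besides \eqref{e:z} and \eqref{e:switch}, is that $\E\langle|R|\rangle\to0$. For $A\subset V$ and $y\in V$ define
\[
D_A(y)=\big\langle\one\{\sigma(A)\equiv0\}\,(\sigma_y-\alpha)\big\rangle.
\]

\begin{lemma}\label{l:random}
For every $G$ and every $A\subset V$ we have $\frac1n\sum_{y\in V}D_A(y)^2\le\langle|R|\rangle$. Moreover, for every edge $ab$,
\begin{align*}
z(A\cup\{a\})&=(1-\alpha)z(A)-D_A(a),\\
z(A\cup\{a,b\})&=(1-2\alpha)z(A)-D_A(a)-D_A(b).
\end{align*}
\end{lemma}

\begin{proof}
Writing the square with two samples gives
\[
\frac1n\sum_{y\in V}D_A(y)^2=\big\langle\one\{\sigma(A)\equiv0\}\,\one\{\tau(A)\equiv0\}\,R\big\rangle\le\langle|R|\rangle.
\]
The first identity is immediate. The second holds because $\sigma_a\sigma_b=0$, so that the indicator that $a$ and $b$ are both vacant is $1-\sigma_a-\sigma_b$.
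\end{proof}

Let $u$ be a uniform vertex, independent of $G$. Order the children of each vertex of $T_d$ and the half-edges at each vertex of $G$. Define $\varphi\colon T_d\to V$ by $\varphi(\rho)=u$, and send the children of $x$, in order, along the half-edges of $\varphi(x)$ other than the one by which it was entered.

Let $U$ be a fixed finite subtree containing $\rho$. Then $\varphi(U)$ is found by revealing at most $|U|-1$ pairs, one at a time, after which the remaining half-edges are still uniformly paired. Each step meets a vertex already seen with probability $O(1/n)$. So $\varphi$ is injective on $U$ with probability $1-o(1)$.

\begin{proposition}\label{p:vacant}
Suppose that $\E\langle|R|\rangle\to0$. For every finite subtree $U$ of $T_d$ containing $\rho$,
\[
z(\varphi(U))\to(1-\alpha)\,q^{|U|-1}\quad\text{in probability.}
\]
\end{proposition}

\begin{proof}
We use induction on $|U|$. Lemma~\ref{l:random} with $A=\varnothing$ gives $z(\{u\})\to1-\alpha$. Now let $x\notin U$ be a child of a vertex of $U$, and put $A=\varphi(U)$ and $v=\varphi(x)$. We must show that
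\begin{equation}\label{e:step}
z(A\cup\{v\})/z(A)\to q\quad\text{in probability.}
\end{equation}
Let $h$ be the half-edge at $A$ along which $x$ is sent, so that the partner of $h$ lies at $v$. Choose a uniform half-edge $h'$, independent of $(G,u)$. Let $a$ be its vertex and $b$ the vertex of its partner. With $H=G-(A\cup\{a\})$, consider
\[
Q=\frac{z(A\cup\{a,b\})}{z(A\cup\{a\})}=\frac{Z(H-b)}{Z(H)},\qquad
Q'=\frac{z(A\cup\{a,v\})}{z(A\cup\{a\})}=\frac{Z(H-v)}{Z(H)},
\]
where deleting a vertex that is not in $H$ has no effect.

Given $(G,u)$, the sets $A$ and $A\cup\{v\}$ are fixed, and each of $a$ and $b$ is uniform on $V$ because $G$ is regular. By Lemma~\ref{l:random}, the variables $D_A(a)$, $D_A(b)$ and $D_{A\cup\{v\}}(a)$ tend to $0$ in $L^2$. By \eqref{e:z}, all the denominators are bounded away from $0$. The identities of Lemma~\ref{l:random} therefore give
\begin{equation}\label{e:QQ}
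Q\to\frac{1-2\alpha}{1-\alpha}=q,\qquad Q'-\frac{z(A\cup\{v\})}{z(A)}\to0\qquad\text{in probability.}
\end{equation}

Next condition on $u$, on $h'$, and on the pairs revealed in finding $\varphi(U)$. This determines $A$, $a$ and $h$. With probability $1-o(1)$, neither $h$ nor $h'$ belongs to a revealed pair. In that case the switching $G\mapsto G^{h,h'}$ preserves the conditional law of $G$, and by \eqref{e:switch} it does not change $H$. It exchanges $v$ and $b$ unless $h$ and $h'$ are partners, in which case $v,b\in A\cup\{a\}$ and $Q=Q'=1$. Either way it exchanges $Q$ and $Q'$, so they have the same conditional law. Hence $Q'\to q$ in probability, and \eqref{e:step} follows from \eqref{e:QQ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $L$ and an independent set $\xi$ of $T_d(L)$. Let $U$ be the subtree consisting of $T_d(L)$ and all neighbors of $\xi$.

Under $\P_{T_d}$, the subtree $U$ is vacant with probability $(1-\alpha)q^{|U|-1}$. Each vertex of $\xi$ has all its neighbors in $U$, and occupying it multiplies the probability of the configuration on $U$ by $\frac\alpha{1-\alpha}q^{-d}=\lambda$. Therefore
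\[
\P_{T_d}\big(\sigma(T_d(L))=\xi\big)=\lambda^{|\xi|}(1-\alpha)\,q^{|U|-1}.
\]
With probability $1-o(1)$ the map $\varphi$ is injective on $T_d(L+1)$, and so identifies $T_d(L)$ with $B_u(L)$. Then $\sigma\mapsto\sigma\setminus\varphi(\xi)$ is a bijection from the independent sets of $G$ that restrict to $\varphi(\xi)$ on $B_u(L)$ onto those that avoid $\varphi(U)$. Therefore
\[
\mu_G\big(\sigma(B_u(L))=\varphi(\xi)\big)=\lambda^{|\xi|}z(\varphi(U)).
\]
By Propositions~\ref{p:overlap} and~\ref{p:vacant}, the second probability converges in probability to the first. There are finitely many $\xi$, so $\E\Delta_L(G,u)\to0$.

It remains to check the range. Since $1-2\alpha\le(1-\alpha)^2$, condition \eqref{e:cond} follows from
\[
d\alpha<2(1-\alpha)\ln\frac{1-\alpha}\alpha.
\]
The left side increases with $\alpha$ and the right side decreases. When $d\alpha=2\ln d-2\ln\ln d-2$, the right side is $2\ln d-2\ln\ln d-2\ln2+o(1)$. As $\ln2<1$, the inequality holds for large $d$ at this density and at all smaller ones. Finally, this density exceeds $\alpha_c$ for large $d$.
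\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:recon}]
For a law $\nu$ on $\{0,1\}^{T_d(L)}$,
\[
\E_\nu\big|\nu(\sigma_\rho=1\mid\sigma(L))-\alpha\big|
=\sum_\eta\big|\nu(\sigma_\rho=1,\ \sigma(L)=\eta)-\alpha\,\nu(\sigma(L)=\eta)\big|.
\]
This is a bounded continuous function of $\nu$, so the claim follows from Theorem~\ref{t:main}.
\end{proof}

\section{Technical lemmas}\label{s:tech}

Both lemmas are known, and we include their proofs for completeness. The second proof uses the tangent bound of Jaakkola and Jordan~\cite{JJ}.

\begin{proof}[Proof of Lemma~\ref{l:azuma}]
Reveal the $m$ pairs in turn, each time exposing the partner of the first unpaired half-edge. If $h$ and $h'$ are two candidates for that partner, then $G\mapsto G^{h,h'}$ is a bijection between the two sets of completions. So the Doob martingale of $F$ has increments at most $b$. Azuma's inequality gives the bound $2\exp(-t^2/(2mb^2))$.
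\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ks}]
Let $y=\frac12\ln\frac{1-\alpha}\alpha$. Then $\tanh y=1-2\alpha$, $\kappa=(1-2\alpha)/(4y)$, and
\[
\E e^{tX}=e^{t/2}\,\frac{\cosh(t/2-y)}{\cosh y}.
\]
The function $f(s)=\ln\cosh\sqrt s$ is concave on $[0,\infty)$, because $f'(s)=\tanh(\sqrt s)/(2\sqrt s)$ is decreasing. Its tangent at $s=y^2$ gives
\[
\ln\E e^{tX}=\frac t2+f\big((t/2-y)^2\big)-f(y^2)
\le\frac t2+\frac{1-2\alpha}{2y}\Big(\frac{t^2}4-ty\Big)=\alpha t+\frac{\kappa t^2}2.\qedhere
\]
\end{proof}

\end{document}
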